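\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{assumption}{Assumption}
\newtheorem*{prob}{Problem}
\newtheorem*{remark}{Remark}

\newcommand{\pats}{{\sc Pats}\xspace}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\north}{\mathtt{N}}
\newcommand{\west}{\mathtt{W}}
\newcommand{\south}{\mathtt{S}}
\newcommand{\east}{\mathtt{E}}
\newcommand{\Real}{\mathsf{Real}}
\newcommand{\Ideal}{\mathsf{Ideal}}

\title{Binary pattern tile set synthesis has\\ approximation threshold $N/\log^2 N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pattern tile set synthesis (\pats) asks for the smallest rectilinear tile assembly system that self-assembles a given colored rectangle. The problem is NP-hard even for two colors. We determine how close an efficient algorithm can come to the optimum, assuming that random Toeplitz codes are exponentially hard to decode.

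For patterns with $N$ pixels and every $\varepsilon>0$, we give an unconditional, deterministic polynomial-time algorithm with approximation ratio $\varepsilon N/\log^2N$. Under the assumption, no polynomial-time algorithm has ratio $o(N/\log^2N)$, even on binary patterns that a constant number of tile types can assemble. We also find, up to constant factors, how many tile types an efficient designer needs as a function of the optimum. If only one-way functions are assumed, the ratio $N^{1-\varepsilon}$ is still impossible. No proof uses a computer search.
\end{abstract}

\section{Introduction}

In algorithmic self-assembly, one builds a structure by designing a few kinds of molecules and letting them find their own places. DNA tiles can be programmed in this way to grow crystals that carry nonperiodic patterns, such as the Sierpinski triangle \cite{RPW}. A patterned crystal can then serve as a substrate on which other components are positioned. Each kind of tile must be designed and synthesized separately, so the number of tile types is a principal cost of the construction.

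The standard model of this process is Winfree's abstract Tile Assembly Model (aTAM) \cite{Winfree}. Its tiles are unit squares with a glue on each side, and they join a growing seed wherever enough of their glues match. In the rectilinear version the seed is L-shaped, and a tile attaches when its west and south glues are both matched. Ma and Lombardi \cite{ML} posed the design problem for this version: given a colored rectangle, find a smallest set of colored tile types that self-assembles it. The problem is called \pats, or $k$-\pats when the pattern has at most $k$ colors.

Czeizler and Popa \cite{CP} proved that \pats is NP-hard. The number of colors was then lowered to 60 \cite{Seki}, 29 \cite{JKS29} and 11 \cite{JKS11}. Kari, Kopecki, Meunier, Patitz and Seki \cite{KKMPS} reached two colors, with a computer-assisted proof that it is NP-hard to decide whether 13 tile types suffice. Seki and Winslow \cite{SW} classified most cases of fixed height.

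These results concern the exact optimum, but a designer would be content with a tile set that is reasonably small. The 13-tile theorem excludes approximation ratios below $14/13$. Using one tile type per pixel gives ratio $N$. Search heuristics have been developed \cite{GLCO}, but to our knowledge they come with no approximation guarantee. This paper locates the threshold within that range.

\subsection{Main result}

Write $\opt(P)$ for the least number of tile types that self-assemble $P$, and $N$ for the number of pixels of $P$. Our sharp lower bounds use an exponential form of the assumption that learning parity with noise (LPN) is hard for Toeplitz matrices. It is stated in Section~\ref{sec:gen}.

\begin{theorem}\label{thm:main}
Let $\rho$ be a nondecreasing function.
\begin{enumerate}
\item[(a)] If $\rho(N)=\Omega(N/\log^2N)$, then a deterministic polynomial-time algorithm approximates \pats within $\rho(N)$ for all large $N$, with any number of colors.
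\item[(b)] Assume exponential Toeplitz-LPN. If a randomized polynomial-time algorithm approximates $2$-\pats within $\rho(N)$ for all large $N$, then $\rho(N)=\Omega(N/\log^2N)$. This holds even if the algorithm only has to handle square patterns with $\opt(P)\le m_0$, where $m_0$ is an absolute constant.
\end{enumerate}
\end{theorem}

Since $m_0$ is a constant, part (b) also applies to algorithms whose running time depends arbitrarily on the optimum. The two sides in fact match at every value of the optimum from $m_0$ on. Let
\[
F(N,m)=\frac{N\cdot\min\{\log^2m,\ \log N\}}{\log^2N}.
\]

\begin{theorem}\label{thm:tradeoff}
\leavevmode
\begin{enumerate}
\item[(a)] A deterministic polynomial-time algorithm, given a binary pattern with $\opt(P)\le m$, $m\ge2$, finds a system for it with $O(F(N,m))$ tile types. It does not need to know $m$.
\item[(b)] Assume exponential Toeplitz-LPN. For every randomized polynomial-time algorithm there is $c>0$ such that the following holds for all large $n$, with $N=n^2$, and all $m\ge m_0$. On some binary $n\times n$ pattern with $\opt(P)\le m$, the algorithm fails to find a system with at most $c\,F(N,m)$ tile types.
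\end{enumerate}
\end{theorem}

The exponent of $N$ is already fixed by the most basic assumption of cryptography.

\begin{theorem}\label{thm:owf}
If one-way functions exist, then there is a constant $m_1$ with the following property. For no $\varepsilon>0$ can a randomized polynomial-time algorithm, given a binary pattern with $\opt(P)\le m_1$, find a system for it with at most $N^{1-\varepsilon}$ tile types.
\end{theorem}

We do not prove NP-hardness at these ratios. Our lower bounds rest on assumptions stronger than $\mathrm P\ne\mathrm{NP}$, so they complement the theorem of \cite{KKMPS} and do not imply it.

\subsection{Overview of our proof technique}

Both bounds come from one fact. In a rectilinear assembly with $m$ tile types, a $b\times b$ block is determined by its west and south boundary, which holds $O(b\log m)$ bits.

When $b$ is a small multiple of $\log N/\log m$, there are few enough blocks to list them all in a dictionary. The algorithm then spends one private tile type on each block, to name its dictionary entry. This gives about $N\log^2m/\log^2N$ types.

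When $b$ is a large multiple of $\log N/\log m$, the boundary is long enough to be the seed of a generator that no polynomial-time test can break. We run such a generator in every block. This gives two distributions on patterns, $\Real$ and $\Ideal$, such that:
\begin{description}
\item[Property 1.] Every $\Real$ pattern can be assembled with $m$ tile types.
\item[Property 2.] Almost every $\Ideal$ pattern needs $\Omega(F(N,m))$ tile types.
\item[Property 3.] No efficient algorithm can tell the distributions apart.
\end{description}
Property 2 is proved by counting, so we never need to classify the tile sets that assemble a pattern.

Several ingredients are known. The use of pseudorandomness to make a minimization problem hard goes back to \cite{KV,RR,KC}. Links of cryptography with tilings and cellular automata appear in \cite{Levin,AIKca}, and the simulation of automata by tiles is Winfree's \cite{Winfree}. The dictionary is in the spirit of Lupanov's circuit synthesis \cite{Lupanov}. For the unrestricted aTAM, Drake, Patitz, Summers and Tracy \cite{DPST} showed that almost all binary $n\times n$ patterns need $\Theta(n^2/\log n)$ types. The contribution here is an algorithm that adapts to the optimum, together with hard patterns dense enough in pseudorandom bits to match it.

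\section{Preliminaries}

We recall rectilinear assembly, prove a counting lemma for \pats, and then describe the generators we use. Logarithms are binary, and $[n]=\{0,\dots,n-1\}$.

\subsection{Pattern assembly}

A \emph{pattern} of width $w$ and height $h$ is a coloring $P$ of $[w]\times[h]$. It has $N=wh$ pixels. A \emph{tile type} $t$ has four glues $t(\north),t(\west),t(\south),t(\east)$ and a color. A tile set is \emph{directed} if no two of its types agree in both the west and the south glue.

A \emph{rectilinear tile assembly system} (RTAS) consists of a tile set and an L-shaped seed. The seed offers one glue at the west end of each row and one at the south end of each column, and these glues may be chosen freely. A tile attaches at an empty position when its west and south glues match the glues offered there. The \emph{size} of the system is the number of tile types, not counting the seed.

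A \emph{tiling of $P$ by $T$} assigns a type of $T$ to each pixel, so that the colors agree with $P$ and abutting glues are equal. For directed $T$, a tiling exists exactly when some seed makes $T$ uniquely self-assemble $P$. Indeed, the seed can be read off the boundary of the tiling, and then only one type fits at each position.

\subsection{The \pats problem}

A smallest system for a pattern can be taken to be directed \cite{GLCO}, so we use the following formulation.

\begin{prob}[\pats]
Given a pattern $P$, output a directed RTAS of least size that uniquely self-assembles $P$. This size is $\opt(P)$.
\end{prob}

A randomized algorithm \emph{succeeds} on an input if it meets its guarantee with probability at least $2/3$, and \emph{fails} otherwise.

\begin{lemma}\label{lem:count}
\leavevmode
\begin{enumerate}
\item[(a)] If $\opt(P)\le m$, then $P$ contains at most $m^{u+v-1}$ distinct $u\times v$ blocks.
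\item[(b)] Let $N=n^2\ge2$ and $1\le M\le N$. At most $N^{9M+2n}$ binary $n\times n$ patterns have $\opt(P)\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a tiling by a directed set, the types in the bottom row and left column of a rectangle determine all other types in it. This proves (a).

For (b) we may take $M$ to be an integer. Rename the horizontal glues and the vertical glues to lie in $[2M]$. A tile set is then a list of $M$ entries, possibly repeated, with $2(2M)^4\le N^9$ choices for each. There are at most $M^{2n}\le N^{2n}$ choices for the bottom row and left column.
\end{proof}

\subsection{Pseudorandom generators}\label{sec:gen}

A \emph{cellular automaton} has a finite state set $Q$ and a rule $\delta\colon Q^3\to Q$. At each step, every cell of a line applies $\delta$ to the states of its left neighbor, itself and its right neighbor. A \emph{segment} is an interval of cells between two cells in a border state, which never changes.

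\begin{definition}
A \emph{generator} is a family of maps $G_a\colon\Sigma^a\to\Sigma^a\times\{0,1\}^a$, where $\Sigma=\{0,1\}^k$ for a fixed $k$.

It is \emph{$S(a)$-secure} if, for all large $a$, no circuit of size $S(a)$ distinguishes $G_a(s)$, for uniform $s$, from a uniform string with advantage more than $1/S(a)$.

It has \emph{width} $\ell(a)$, for an integer polynomial $\ell(a)\ge a$, if one cellular automaton does the following for all $a$ and $s$. It starts on a segment of $\ell(a)$ cells, with $s_i$ in cell $i<a$ and blanks elsewhere. From step $\ell(a)$ on, it has $(s'_i,r_i)$ in cell $i<a$ and blanks elsewhere, where $(s',r)=G_a(s)$.
\end{definition}

Thus the width bounds both space and parallel time. One-way functions are understood to be secure against polynomial-size circuits.

\begin{assumption}[Exponential Toeplitz-LPN]
Let $A$ be a uniformly random $20a\times a$ Toeplitz matrix over $\mathbb F_2$. Let $s$ and $u$ be uniform vectors, and let $e$ have independent entries, each equal to 1 with probability $1/4$. There is $\gamma>0$ such that, for all large $a$, no circuit of size $2^{\gamma a}$ distinguishes $(A,As+e)$ from $(A,u)$ with advantage more than $2^{-\gamma a}$.
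\end{assumption}

For unstructured $A$ this is the decision version of decoding a random linear code of constant rate \cite{BFKL}, for which all known algorithms take exponential time. Toeplitz matrices have been used in LPN-based cryptography since \cite{GRS}, and we know of no subexponential attack on this variant. The constants $20$ and $1/4$ are our choice, made for convenience. We use the assumption only through part (b) of the next lemma, so any generator with the properties stated there would serve equally well.

\begin{lemma}\label{lem:gen}
\leavevmode
\begin{enumerate}
\item[(a)] If one-way functions exist, there is a generator of polynomial width that is $a^j$-secure for every $j$.
\item[(b)] Under exponential Toeplitz-LPN, there is a generator of width $Ca$ that is $2^{\gamma a}$-secure, for some constants $C$ and $0<\gamma\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) One-way functions give a length-doubling pseudorandom generator computable in polynomial time \cite{HILL}. A cellular automaton can simulate a one-tape Turing machine for it.

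(b) We recycle the randomness of the noise with a hash function, as in \cite{AIKnc}. The seed consists of
\begin{itemize}
\item a $20a\times a$ Toeplitz matrix $A$, stored in $21a$ bits;
\item a $22a\times40a$ Toeplitz matrix $B$, stored in $62a$ bits;
\item vectors $s\in\mathbb F_2^a$ and $x,y\in\mathbb F_2^{20a}$.
\end{itemize}
Let $e$ be the coordinatewise product of $x$ and $y$. The output consists of the $83a$ stored bits, followed by $As+e$ and $B\binom xy$. The seed has $124a$ bits and the output has $125a$, so we take $\Sigma=\{0,1\}^{124}$.

The vector $e$ has the distribution in the assumption. By Hoeffding's inequality, its weight is at most $5.2a$ except with probability $2^{-\Omega(a)}$. Given such an $e$, the pair $(x,y)$ is uniform on a set of size at least $3^{14.8a}>2^{23a}$. Toeplitz matrices form a universal hash family. By the leftover hash lemma \cite{HILL}, the pair $(B,B\binom xy)$ is therefore within statistical distance $2^{-a/2}$ of uniform, given $e$, $A$ and $s$. Once it is replaced by a uniform pair, the assumption allows us to replace $As+e$ by a uniform vector. This gives security $2^{\Omega(a)}$.

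Each of the two matrix products is part of a convolution of strings of length $O(a)$. A line of $O(a)$ finite automata computes such a convolution in $O(a)$ steps \cite{Kung}. Moving the strings between tracks and erasing the workspace also takes $O(a)$ steps.
\end{proof}

\section{2-\pats is hard to approximate}

We first show that a space-time diagram, turned by 45 degrees, is a pattern with a small tile set. We then build an automaton whose diagram is dense in pseudorandom bits.

\begin{lemma}\label{lem:ca}
Consider a cellular automaton with state set $Q$ and a coloring $\chi\colon Q\to\{0,1\}$. For an orbit $c_0,c_1,\ldots\colon\mathbb Z\to Q$, define a pattern on $\{1,\dots,n\}^2$ by
\[
P(X,Y)=\begin{cases}\chi(c_\tau(x))&\text{if }(X,Y)=(\tau+x,\ \tau-x),\\ 0&\text{if }X+Y\text{ is odd.}\end{cases}
\]
One directed set of $|Q|^2+|Q|^3$ types tiles all these patterns.
\end{lemma}

\begin{proof}
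Every type has equal north and east glues, which we call its \emph{value}. For $q,q'\in Q$, take a type with west glue $q$, south glue $q'$, value $(q,q')$ and color 0. For $q,q',q''\in Q$, take a type with west glue $(q,q')$, south glue $(q',q'')$, value $\delta(q,q',q'')$, and the color of that state. This set is directed.

Give position $(\tau+x,\tau-x)$ the value $c_\tau(x)$, and give position $(\tau+x+1,\tau-x)$ the value $(c_\tau(x),c_\tau(x+1))$. The west and south neighbors of the latter position have values $c_\tau(x)$ and $c_\tau(x+1)$. For $\tau\ge1$, those of the former have values $(c_{\tau-1}(x-1),c_{\tau-1}(x))$ and $(c_{\tau-1}(x),c_{\tau-1}(x+1))$. So each position of the square is covered by one of our types, with the right color.
\end{proof}

The next lemma iterates a generator and displays its output. The parameter $t$ trades tile types for density. We use the firing squad theorem \cite{Waksman}: there is a cellular automaton which, started on any segment of $L\ge2$ cells with a general in the first cell and quiescent states elsewhere, puts all cells in a firing state at step $2L-2$, and none earlier.

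\begin{lemma}\label{lem:stream}
Let $G$ be a generator of width $\ell=\ell(a)$. For every $t\ge1$ there is a colored cellular automaton with $2^{O(t)}$ states and the following property. Suppose that $\ell\ge4$ and $t^2\le\ell$, and put $L=\lceil\ell/t\rceil$ and $p=2L-1$. For $s^0\in\Sigma^a$ define $(s^k,r^k)=G_a(s^{k-1})$.

Then a segment of $L$ cells can be initialized so that, for each $k\ge1$, its colors during steps $kp,\dots,(k+1)p-1$ show every bit of $r^k$ exactly once. The places where the bits appear do not depend on $s^0$, and all other colors are 0.
\end{lemma}

\begin{proof}
Note that $L\ge2$ and $t\le L\le p$. Each cell has three tracks.
\begin{enumerate}
\item The first holds $t$ consecutive cells of the automaton for $G$, padded with border states at the right end of the segment. It advances them by $t$ steps at a time. This needs only the two neighboring cells, because information travels at most $t$ places in $t$ steps.
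\item The second runs the firing squad.
\item The third is a register of $t$ bits. It shifts by one place per step and is refilled with zeros. Its first bit is the color of the cell.
\end{enumerate}
Initially the first track holds $s^0$, the squad is in its starting configuration, and the registers are zero. Border cells have color 0.

A cell in the firing state makes a special transition. It replaces each pair $(s'_i,r_i)$ on its first track by $s'_i$, and loads the bits $r_i$ into its register, padded with zeros. It also restarts the squad, becoming the general exactly when its left neighbor is a border.

The squad fires at step $2L-2$. By then the first track has simulated $(2L-2)t\ge\ell$ steps, so it holds $G_a(s^0)$. At step $p$ the first two tracks are therefore in the starting configuration for $s^1$, and the registers hold $r^1$. These bits are shown during steps $p,\dots,p+t-1$, before the next reload. The claim follows by induction on $k$.
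\end{proof}

We can now prove the three properties of the overview.

\begin{lemma}\label{lem:dist}
For every generator $G$ of width $\ell=\ell(a)$ there is an integer $C_0\ge1$ with the following property. Let $n$ be large, let $N=n^2$, and suppose that $4\le\ell\le n^{1/3}$ and $1\le t^2\le\ell$. Put
\[
M=\frac{N\,a\,t^2}{2000\,\ell^2\log N}.
\]
There are distributions $\Real$ and $\Ideal$ on binary $n\times n$ patterns such that:
\begin{enumerate}
\item every pattern from $\Real$ has $\opt(P)\le2^{C_0t}$;
\item a pattern from $\Ideal$ has $\opt(P)\le M$ with probability at most $2^{-n}$;
\item if a circuit of size $z$ distinguishes $\Real$ from $\Ideal$ with advantage $\eta$, then a circuit of size $z+O(N^2)$ distinguishes the output of $G_a$ from uniform with advantage $\eta/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide the line into segments of $L$ cells, separated by single border cells. Start the automaton of Lemma~\ref{lem:stream} on each segment with an independent uniform seed. Let $\Real$ be the pattern that Lemma~\ref{lem:ca} associates with this orbit. Property 1 follows from those two lemmas.

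Each pixel of this pattern is either constantly 0 or a specified bit of a specified output $r^k$ of some segment. No bit appears twice. Obtain $\Ideal$ by replacing all the output bits by independent uniform bits.

\emph{Property 2.} The square contains the images of all points $(x,\tau)$ with $|x|\le n/5$ and $n/4\le\tau\le3n/4$. Since $2\le L\le n^{1/3}$ and $n$ is large, this region spans at least $n/(5L)$ whole segments and at least $n/(5L)$ whole periods with $k\ge1$. Each segment shows $a$ bits per period, and $L\le2\ell/t$. So the number of independent uniform pixels in $\Ideal$ is at least
\[
\frac{Na}{25L^2}\ \ge\ E:=\frac{Nat^2}{100\,\ell^2}\ \ge\ \frac{n^{4/3}}{100}.
\]
Hence no pattern has probability more than $2^{-E}$. We have $M=E/(20\log N)$, which lies between $1$ and $N$ because $at^2\le\ell^2$. By Lemma~\ref{lem:count}(b),
\[
\Pr[\opt(P)\le M]\le2^{\,9E/20+2n\log N-E}\le2^{-n}.
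\]

\emph{Property 3.} The square meets at most $n$ segments, and shows the results of at most $n$ calls to $G_a$ in each. Order these calls by segment and then by time. Let $H_i$ be the distribution of the pattern when the first $i$ calls return fresh uniform pairs. The first of these distributions is $\Real$ and the last is $\Ideal$. So for some $i$, the given circuit distinguishes $H_{i-1}$ from $H_i$ with advantage at least $\eta/N$.

In both $H_{i-1}$ and $H_i$, the input of call $i$ is uniform, is independent of all earlier displayed bits, and is used nowhere else. Given a challenge pair, use it as the result of call $i$ and generate the rest of the pattern. This produces $H_{i-1}$ if the challenge is an output of $G_a$, and $H_i$ if it is uniform. Each evaluation of $G_a$ takes $O(\ell^2)$ gates, so the overhead is $O(N^2)$. Finally, fix the remaining random bits so as to preserve the advantage.
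\end{proof}

All three lower bounds follow from one observation. Suppose that a polynomial-time algorithm finds a system of size at most $M$ for every binary $n\times n$ pattern with $\opt(P)\le2^{C_0t}$. Consider the test that runs the algorithm, and accepts if the output has size at most $M$ and does assemble $P$. It is computed by a randomized circuit of size $N^d$, where $d$ depends only on the algorithm. It accepts $\Real$ with probability at least $2/3$, and $\Ideal$ with probability at most $2^{-n}$. By Property 3, for large $n$,
\begin{equation}\label{eq:break}
\text{a circuit of size at most $N^{d+3}$ breaks $G_a$ with advantage at least $1/(2N)$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(b)]
Take the generator of Lemma~\ref{lem:gen}(b), and let $m_0=2^{C_0}$. Given an algorithm, with exponent $d$ as above, and $m\ge m_0$, choose
\[
a=\left\lceil\frac{(d+3)\log N}{\gamma}\right\rceil,\qquad
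t=\left\lfloor\frac{\min\{\log m,\sqrt{\log N}\}}{C_0}\right\rfloor .
\]
For large $n$ we have $1\le t^2\le\log N\le\ell$ and $4\le\ell=Ca\le n^{1/3}$. So Lemma~\ref{lem:dist} applies, and $2^{C_0t}\le m$.

Since $2^{\gamma a}\ge N^{d+3}$, statement \eqref{eq:break} is false. Hence the algorithm fails to reach size $M$ on some pattern with $\opt(P)\le m$. Finally, $t^2\ge\min\{\log^2m,\log N\}/(4C_0^2)$, and therefore
\[
M=\frac{Nt^2}{2000\,C^2a\log N}\ge c\,F(N,m)
\]
for a constant $c>0$ that depends only on $d$ and the generator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
On $n\times n$ patterns with $\opt(P)\le m_0$, a $\rho$-approximation finds systems of size at most $m_0\,\rho(n^2)$. Theorem~\ref{thm:tradeoff}(b) gives $m_0\,\rho(n^2)>c\,F(n^2,m_0)$ for all large $n$. Since $\rho$ is nondecreasing, $\rho(N)\ge\rho(\lfloor\sqrt N\rfloor^2)=\Omega(N/\log^2N)$.
\end{proof}

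\begin{proof}[Proof of Theorem~\ref{thm:owf}]
Take the generator of Lemma~\ref{lem:gen}(a), with $t=1$ and $m_1=2^{C_0}$. Let $a=\lceil n^\beta\rceil$, where $\beta>0$ is so small that $\ell(a)\le n^{\min\{\varepsilon/2,\,1/3\}}$ for large $n$. Then $M\ge N^{1-\varepsilon/2}/(2000\log N)\ge N^{1-\varepsilon}$ for large $n$. Since $N$ is polynomial in $a$, statement \eqref{eq:break} would contradict the security of $G$.
\end{proof}

\begin{remark}
The lower bounds extend in two directions. First, they apply to algorithms that only estimate $\opt(P)$, since such an estimate would also separate $\Real$ from $\Ideal$.

Second, they apply if the algorithm may answer with any temperature-2 aTAM system, rectilinear or not, whose seed is L-shaped or a single tile. Such a system with $M$ types is described by $O((M+n)\log N)$ bits, so Lemma~\ref{lem:count}(b) holds with other constants. The test checks the answer by growing it in a fixed order.
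\end{remark}

\begin{remark}
A cryptographic assumption is unavoidable for hard patterns that, like ours, can be sampled together with a small system. Suppose that one-way functions do not exist. Then the map from the sampler's coins to the pattern is not even weakly one-way \cite{Yao}. So for infinitely many $n$, polynomial-size circuits invert it with probability at least $2/3$, and any preimage yields a small system.
\end{remark}

\section{Efficient search for a small tile set}

Our algorithms cut the pattern into horizontal strips and tile each strip separately. Section~\ref{sec:join} shows how to join the strips cheaply, and Section~\ref{sec:alg} shows how to tile them. We assume throughout that $h\le w$, reflecting the pattern in the diagonal if necessary. In particular, $h\le\sqrt N$.

\subsection{Joining strips}\label{sec:join}

Let $1\le b\le a$. Cut $P$, from the bottom, into \emph{strips} of height $a$; the top strip may be lower. Suppose that each strip has been tiled by the same directed set $T$. The tilings need not match between strips. Cut the bottom row of each strip, from the left, into \emph{runs} of $b$ tiles; the last run may be shorter. Let $D$ be the number of distinct runs, regarded as sequences of tile types.

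\begin{lemma}\label{lem:join}
From these tilings one can construct in polynomial time a directed RTAS for $P$ of size at most
\[
\frac{2N}{ab}+5\,b\,D\,|T|\sqrt N .
\]
\end{lemma}

\begin{proof}
Let $\alpha(x,y)$ be the given tile at $(x,y)$. Call the rows $y=ia$ with $i\ge1$ \emph{guide rows}, and the other rows \emph{ordinary}. Let $R_{ij}$ be the run that starts at $(jb,ia)$.

We will place a private tile type at the start of each run in a guide row. It is selected by an address in two parts, each taking only $O(\sqrt N)$ values. Let $K=\lceil\sqrt N\rceil$. The part sent along the row is $r_{ij}=(i,\lfloor j/K\rfloor)$. The part sent along column $x$ is $\sigma(x)=j\bmod K$ if $x=jb$, and $\sigma(x)=\bot$ if $b$ does not divide $x$.

The horizontal glues are those of $T$, the row addresses $r$, and triples $\langle R,u,r\rangle$ with $0<u<b$. These three families are kept disjoint, and $\langle R,b,r\rangle$ stands for $r$. There are three kinds of tile types.
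\begin{enumerate}
\item \emph{Copies.} For each $t\in T$ and $\sigma\in[K]\cup\{\bot\}$, take a copy of $t$ with south glue $(t(\south),\sigma)$ and north glue $(t(\north),\sigma)$.

\item \emph{Stations.} For each position $(jb,ia)$ in a guide row, take a type with the color of $\alpha(jb,ia)$ and glues
\begin{align*}
\west&=r_{ij},&\south&=\bigl(\alpha(jb,ia-1)(\north),\ j\bmod K\bigr),\\
\east&=\langle R_{ij},1,r_{i,j+1}\rangle,&\north&=\bigl(\alpha(jb,ia)(\north),\ j\bmod K\bigr).
\end{align*}

\item \emph{Relays.} For each run $R=(R_0,R_1,\dots)$, each index $u\ge1$ of $R$, each row address $r$ and each north glue $g$ of $T$, take a type with the color of $R_u$ and glues
\[
\west=\langle R,u,r\rangle,\quad\south=(g,\bot),\quad\east=\langle R,u+1,r\rangle,\quad\north=(R_u(\north),\bot).
\]
\end{enumerate}

This set is directed. Types of different kinds have different west glues. The copies are directed because $T$ is. Two stations with the same west glue differ in $j\bmod K$. A relay is determined by its west and south glues.

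In an ordinary row, place at $(x,y)$ the copy of $\alpha(x,y)$ with $\sigma=\sigma(x)$. In guide row $ia$, place the station at each $(jb,ia)$. At $(jb+u,ia)$ with $0<u<b$, place the relay with west glue $\langle R_{ij},u,r_{i,j+1}\rangle$ and $g=\alpha(jb+u,ia-1)(\north)$.

Every position $(x,y)$ now has the color of $\alpha(x,y)$ and the north glue $(\alpha(x,y)(\north),\sigma(x))$. An ordinary row $y\ge1$ lies in the same strip as row $y-1$. So the glues of ordinary rows match to the west and south, because $\alpha$ tiles each strip. The glues of guide rows match by construction. Thus we have a tiling of $P$.

It remains to count. There are fewer than $h/a$ guide rows. If there is one, then $b\le a<h\le w$, so each guide row has at most $2w/b$ stations. This gives at most $2N/(ab)$ stations. There are at most $h(w/K+1)\le2\sqrt N$ row addresses, hence at most $2bD|T|\sqrt N$ relays. There are $(K+1)|T|\le3|T|\sqrt N$ copies.
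\end{proof}

\subsection{The algorithm}\label{sec:alg}

The first procedure treats the blocks of the pattern as a dictionary.

\begin{lemma}\label{lem:dict}
There are a constant $C_1$ and a deterministic polynomial-time algorithm which, given a pattern with $N\ge2$ and $\opt(P)\le m$, $m\ge2$, finds a system of size at most $C_1N\log^2m/\log^2N$. For a binary pattern the size is also $O(N/\log N)$.
\end{lemma}

\begin{proof}
For each $b=1,\dots,\lceil\log N\rceil$, take strips of height $a=b$ and define a tile set $T_b$ as follows. For every color word $z$ that occurs as a column of a strip, and every $v<|z|$, take a type with south glue $(z,v)$, north glue $(z,v+1)$ and color $z_v$. All west and east glues are equal. This set is directed and tiles every strip, so Lemma~\ref{lem:join} applies. The algorithm outputs the smallest of the resulting systems and the system with one type per pixel.

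A run is determined by the block of $P$ that stands on it within its strip. These blocks have at most two widths and two heights, all at most $b$. Lemma~\ref{lem:count}(a) gives $D\le4m^{2b}$ and $|T_b|\le2b\,m^b$. So the system for $b$ has size at most
\[
\frac{2N}{b^2}+40\,b^2m^{3b}\sqrt N .
\]
Consider $b=\lfloor\log N/(12\log m)\rfloor$. If $b\ge1$, then $b\ge\log N/(24\log m)$ and $m^{3b}\le N^{1/4}$. The size is then $O(N\log^2m/\log^2N)+O(N^{3/4}\log^2N)$, as required. If $b=0$, then $N\le144\,N\log^2m/\log^2N$, so one type per pixel is good enough.

For a binary pattern we also have $D\le4\cdot2^{b^2}$ and $|T_b|\le2b\cdot2^{b}$. For large $N$, the choice $b=\lfloor\sqrt{(\log N)/8}\rfloor$ gives $2^{b^2+b}\le N^{1/4}$, and hence size $O(N/\log N)$.
\end{proof}

Lemma~\ref{lem:dict} proves Theorem~\ref{thm:tradeoff}(a). Since $(\log^2m)/m$ is bounded, it also gives ratio $O(N/\log^2N)$. To make the constant arbitrarily small, we need to do better only when the optimum is small. In that case we can afford an exhaustive search on taller strips, similar to the fixed-height algorithm of \cite{SW}.

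\begin{lemma}\label{lem:search}
For all integers $\mu\ge2$ and $d\ge1$ there is a deterministic polynomial-time algorithm which, given a pattern with $\opt(P)\le\mu$, finds a system of size at most
\[
\left(\frac{16\log\mu}{d}+o(1)\right)\frac{N}{\log^2N}.
\]
\end{lemma}

\begin{proof}
Let $a=d\lceil\log N\rceil$ and $b=\lfloor\log N/(4\log\mu)\rfloor$. For large $N$ we have $1\le\log N/(8\log\mu)\le b\le a$.

The pattern has at most $\mu$ colors. Up to renaming of glues, there are only constantly many directed tile sets $T$ with at most $\mu$ types in these colors. For each of them, try to tile every strip. A column of a strip has at most $\mu^a=N^{O(1)}$ possible tilings, and only adjacent columns constrain each other. So dynamic programming finds a tiling of the strip in polynomial time whenever there is one.

Some $T$ succeeds on all strips, because an optimal tile set for $P$ does. Apply Lemma~\ref{lem:join} to it. Runs have at most two lengths, so $D\le2\mu^b\le2N^{1/4}$. The size is at most $2N/(ab)+O(N^{3/4}\log N)$, which gives the claim.
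\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Choose $\varepsilon>0$ such that $\rho(N)\ge\varepsilon N/\log^2N$ for all large $N$. Choose $\mu\ge2$ such that $C_1(\log^2m)/m\le\varepsilon$ for all $m>\mu$, and then choose $d\ge32(\log\mu)/\varepsilon$. Run the algorithms of Lemmas~\ref{lem:dict} and~\ref{lem:search}, and output the smallest system found.

If $\opt(P)>\mu$, the first algorithm has ratio at most $\varepsilon N/\log^2N$. If $\opt(P)\le\mu$ and $N$ is large, the second finds a system of size at most $\varepsilon N/\log^2N$, so its ratio satisfies the same bound.
\end{proof}

\end{document}
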